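\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Osc}{\mathrm{Osc}}

\begin{document}

\title{A Short Proof of the Lognormal Central Limit Theorem for Particle Estimates of Normalizing Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particle methods give unbiased estimates of the normalizing constants of Feynman-Kac measures. B\'erard, Del Moral and Doucet proved that the relative estimate is asymptotically lognormal when the number of particles $N$ is proportional to the time horizon $n$. We give a short, self-contained proof under the same assumptions. The estimate is written exactly as a product of $n$ factors of conditional mean one, and the characteristic function of its logarithm is computed one factor at a time. The argument also gives an error bound of order $n/N^{3/2}$ on this characteristic function, which extends the limit theorem to the range $n=o(N^2)$.

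\medskip
\noindent\emph{Mathematics Subject Classification}: Primary: 65C35, 60F05; Secondary: 47D08, 60G42.
\end{abstract}

\section{Introduction}

\subsection{Feynman-Kac measures and particle estimates}

A Feynman-Kac model on a measurable space $(E,\mathcal E)$ consists of a probability measure $\eta_0$, Markov kernels $(M_n)_{n\ge1}$, and positive bounded measurable potentials $(G_n)_{n\ge0}$. Its semigroup acts on bounded measurable functions by
\begin{equation}\label{Q}
Q_{n,n}(f):=f,\qquad Q_{p,n}(f):=G_p\,M_{p+1}\big(Q_{p+1,n}(f)\big)\quad(0\le p<n).
\end{equation}
The unnormalized and normalized Feynman-Kac measures are $\gamma_n:=\eta_0Q_{0,n}$ and $\eta_n:=\gamma_n/\gamma_n(1)$. They satisfy
\[
\gamma_n(1)=\prod_{0\le p<n}\eta_p(G_p),\qquad \eta_n=\Phi_n(\eta_{n-1}),\qquad\text{where}\quad
\Phi_n(\mu)(f):=\frac{\mu\big(G_{n-1}M_n(f)\big)}{\mu(G_{n-1})}.
\]
In a hidden Markov model, for instance, the normalizing constant $\gamma_n(1)$ is the likelihood of the first $n$ observations. We refer to \cite{DM04} for this and other applications.

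To define a particle approximation, choose Markov kernels $K_{n,\mu}$, indexed by $n\ge1$ and by the probability measures $\mu$ on $E$, such that $\mu K_{n,\mu}=\Phi_n(\mu)$. The particles $\xi_0^1,\dots,\xi_0^N$ are independent with law $\eta_0$. Write $\eta_n^N:=\frac1N\sum_{j}\delta_{\xi_n^j}$, and let $\F_n^N$ be the $\sigma$-field generated by the particles up to time $n$. Given $\F_{n-1}^N$, the particles $\xi_n^1,\dots,\xi_n^N$ are independent, and $\xi_n^j$ has law $K_{n,\eta_{n-1}^N}(\xi_{n-1}^j,\cdot)$. To cover time $0$ by the same formulas, we set $K_{0,\mu}(x,\cdot)=\Phi_0(\mu)=\eta_{-1}=\eta_{-1}^N=\eta_0$ and let $\F_{-1}^N$ be trivial.

The particle estimate of $\gamma_n(1)$ and its ratio to the true value are
\begin{equation}\label{estimate}
\gamma_n^N(1):=\prod_{0\le p<n}\eta_p^N(G_p),\qquad
\overline\gamma_n^N(1):=\gamma_n^N(1)/\gamma_n(1).
\end{equation}
Pitt et al.\ \cite{PSGK} conjectured that $\log\overline\gamma_n^N(1)$ is asymptotically normal when $N$ is proportional to $n$, and B\'erard, Del Moral and Doucet \cite{BDD} proved it. The purpose of this note is to give a simpler proof of their theorem.

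\subsection{Statement of the main result}

Let $\osc(f):=\sup f-\inf f$, let $\Osc(E)$ be the set of measurable functions with $\osc(f)\le1$, and let $\|\cdot\|$ be the supremum norm. The Dobrushin coefficient of a Markov kernel $P$ is $\beta(P):=\sup\{\osc(P(f)):f\in\Osc(E)\}$. Define
\[
\overline Q_{p,n}(f):=\frac{Q_{p,n}(f)}{\eta_pQ_{p,n}(1)},\qquad
P_{p,n}(f):=\frac{Q_{p,n}(f)}{Q_{p,n}(1)},
\]
\[
\Cov_{p,\mu}(f,f):=\mu\big[K_{p,\mu}(f^2)-K_{p,\mu}(f)^2\big],\qquad
v_n:=\sum_{0\le p<n}\Cov_{p,\eta_{p-1}}\big(\overline Q_{p,n}(1),\overline Q_{p,n}(1)\big).
\]
The assumptions are those of \cite{BDD}. There are finite constants $g,a,\kappa$ and $\lambda>0$ such that
\begin{align}
\sup G_n&\le g\,\inf G_n &&(n\ge0),\label{H0}\\
\beta(P_{p,n})&\le a\,e^{-\lambda(n-p)} &&(0\le p\le n),\label{H1}\\
\big\|[K_{n,\mu}-K_{n,\nu}](f)\big\|&\le\kappa\,\big|(\mu-\nu)\big(T_n(f,\nu)\big)\big| &&(n\ge1).\label{H2}
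\end{align}
In \eqref{H2}, $\mu$ and $\nu$ are arbitrary probability measures, $f\in\Osc(E)$, and $T_n(f,\nu)\in\Osc(E)$ does not depend on $\mu$.

\begin{theo}[{\cite[Theorem 1.1]{BDD}}]\label{main}
Assume \eqref{H0}--\eqref{H2}. Let $N=N(n)$, and suppose that $n/N\to\alpha\in(0,\infty)$ and $v_n/n\to\sigma^2\in(0,\infty)$ as $n\to\infty$. Then
\[
\log\overline\gamma_n^N(1)\xrightarrow[n\to\infty]{d}\mathcal N\Big(-\frac12\alpha\sigma^2,\ \alpha\sigma^2\Big).
\]
\end{theo}

We obtain it from the following non-asymptotic bound.

\begin{theo}\label{bound}
Assume \eqref{H0}--\eqref{H2}. There is a constant $c=c(g,a,\lambda,\kappa)$ such that, for all $n,N\ge1$ and $t\in\mathbb R$,
\begin{equation}\label{cf}
\Big|\E\Big(e^{it\log\overline\gamma_n^N(1)}\Big)-\exp\Big(-\frac{t^2+it}{2}\,\frac{v_n}{N}\Big)\Big|
\le c\,\big(|t|+|t|^3\big)\,\frac{n}{N^{3/2}}.
\end{equation}
\end{theo}

\begin{rem}
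The bound also covers much smaller particle numbers. Suppose only that $\liminf v_n/n>0$ and $n/N^2\to0$. For $t=u\sqrt{N/v_n}$ with $u$ fixed, the right side of \eqref{cf} equals $c\,\big(|u|\,n/(N\sqrt{v_n})+|u|^3n/v_n^{3/2}\big)$, which tends to $0$. Hence
\[
\sqrt{N/v_n}\,\Big(\log\overline\gamma_n^N(1)+\frac{v_n}{2N}\Big)\xrightarrow[n\to\infty]{d}\mathcal N(0,1).
\]
This contains the variant of Theorem \ref{main} given in \cite[Remark 1.4]{BDD}.
\end{rem}

The only earlier proof we know is that of \cite{BDD}. It expands the logarithm of each factor $\eta_p^N(G_p)$ in \eqref{estimate}. Each of these factors carries the sampling errors of all earlier generations, so the proof has to separate those errors again. This takes a second-order expansion of $\eta_p^N-\eta_p$, a quantitative Wick formula for products of local errors, and variance bounds for three quadratic forms, after which the martingale central limit theorem applies. We use a different factorization of the same random variable (Proposition \ref{product}), in which every factor has conditional mean one. None of the four steps just listed is then needed. The mean and the variance of the limit come together from the second derivative of $x\mapsto x^{it}$ at $x=1$.

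The ingredients are classical. The partial products in Proposition \ref{product} form the martingale whose additive increments give the unbiasedness of $\gamma_n^N(1)$ and the fixed-horizon central limit theorem \cite[Chapters 7 and 9]{DM04}; we use its multiplicative increments. Lemma \ref{cov} is a variant of \cite[Proposition 2.1]{BDD}, and Lemma \ref{semigroup} is a standard estimate, see \cite[Chapter 4]{DM04} and \cite[Lemma 3.1]{BDD}. Lemma \ref{uniform} and its telescoping proof go back to Del Moral and Guionnet \cite{DG}; see also \cite[Theorem 7.4.4]{DM04} and, in continuous time, \cite{JR}. Successive conditioning in a characteristic function is a traditional route to martingale limit theorems \cite{HH}. All these facts are proved below, and the only limit theorem we quote is L\'evy's continuity theorem.

\subsection{Notations and conventions}

We assume \eqref{H0}--\eqref{H2} throughout. The letter $c$ stands for a finite constant that depends only on $(g,a,\lambda,\kappa)$ and may change from line to line.

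Dividing each $G_p$ by $\eta_p(G_p)$, while keeping the same kernels $K_{p,\mu}$, changes none of $\Phi_p$, $\eta_p$, $P_{p,n}$, $\overline Q_{p,n}$, $\overline\gamma_n^N(1)$, or the assumptions. We may and do assume that $\eta_p(G_p)=1$ for all $p$. Then $\gamma_n=\eta_n$, and so
\begin{equation}\label{norm}
\eta_pQ_{p,n}=\eta_n,\qquad h_{p,n}:=Q_{p,n}(1)=\overline Q_{p,n}(1),\qquad \eta_p(h_{p,n})=1,\qquad
\overline\gamma_n^N(1)=\gamma_n^N(1).
\end{equation}

\subsection{Organization of the paper}

Sections \ref{sec-cov} and \ref{sec-semigroup} each contain one deterministic lemma. Section \ref{sec-fluct} gives the product formula, estimates the moments of its factors, and proves the two theorems.

\section{Regularity of the covariance}\label{sec-cov}

\begin{lem}\label{cov}
Fix $p\ge1$, a measurable $f:E\to[0,1]$ and a probability measure $\nu$. There are $\phi_1,\phi_2,\phi_3\in\Osc(E)$ such that, for every probability measure $\mu$,
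\[
\big|\Cov_{p,\mu}(f,f)-\Cov_{p,\nu}(f,f)\big|\le c\sum_{k=1}^3\big|(\mu-\nu)(\phi_k)\big|.
\]
\end{lem}

\begin{proof}
The function $w_\mu:=K_{p,\mu}(f^2)-K_{p,\mu}(f)^2$ takes values in $[0,1]$, and
\[
|\mu(w_\mu)-\nu(w_\nu)|\le|(\mu-\nu)(w_\nu)|+\big\|[K_{p,\mu}-K_{p,\nu}](f^2)\big\|+2\big\|[K_{p,\mu}-K_{p,\nu}](f)\big\|.
\]
By \eqref{H2}, we can take $\phi_1=w_\nu$, $\phi_2=T_p(f^2,\nu)$ and $\phi_3=T_p(f,\nu)$.
\end{proof}

\section{Feynman-Kac semigroups}\label{sec-semigroup}

\begin{lem}\label{semigroup}
Let $b:=\exp\big(a(g-1)/(1-e^{-\lambda})\big)$ and $0\le p\le n$. Then $1/b\le h_{p,n}\le b$. Moreover, if $f\in\Osc(E)$ and $\eta_n(f)=0$, then $\|P_{p,n}(f)\|\le a\,e^{-\lambda(n-p)}$.
\end{lem}

\begin{proof}
For $q\ge p$ we have $h_{p,q+1}=Q_{p,q}(G_q)=h_{p,q}\,P_{p,q}(G_q)$. The function $P_{p,q}(G_q)$ is at least $\inf G_q$. By \eqref{H0} and \eqref{H1}, its oscillation is at most $a\,e^{-\lambda(q-p)}(g-1)\inf G_q$. Therefore
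\[
\frac{\sup h_{p,n}}{\inf h_{p,n}}\le\prod_{p\le q<n}\big(1+a(g-1)e^{-\lambda(q-p)}\big)\le b,
\]
and the first claim follows from $\eta_p(h_{p,n})=1$. For the second, $\eta_p\big(h_{p,n}P_{p,n}(f)\big)=\eta_n(f)=0$. So $0$ lies between the infimum and the supremum of $P_{p,n}(f)$, whence $\|P_{p,n}(f)\|\le\osc(P_{p,n}(f))\le a\,e^{-\lambda(n-p)}$.
\end{proof}

\section{Fluctuation analysis}\label{sec-fluct}

\subsection{Local errors}

Set $\mu_p^N:=\Phi_p(\eta_{p-1}^N)$, which is $\F_{p-1}^N$-measurable, and $V_p^N:=\sqrt N\,(\eta_p^N-\mu_p^N)$. For bounded measurable $f$,
\[
V_p^N(f)=\frac1{\sqrt N}\sum_{j=1}^N\Big(f(\xi_p^j)-K_{p,\eta_{p-1}^N}(f)(\xi_{p-1}^j)\Big).
\]
Given $\F_{p-1}^N$, the summands are independent, centered and bounded by $2\|f\|$. Hence
\begin{equation}\label{V12}
\E\big(V_p^N(f)\mid\F_{p-1}^N\big)=0,\qquad
\E\big(V_p^N(f)^2\mid\F_{p-1}^N\big)=\Cov_{p,\eta_{p-1}^N}(f,f).
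\end{equation}
In the fourth power of the sum, at most $3N^2$ terms have nonzero mean. Thus $\E\big(V_p^N(f)^4\big)\le48\|f\|^4$, and by Jensen's inequality
\begin{equation}\label{Vm}
\E\big(|V_p^N(f)|^m\big)\le(3\|f\|)^m\qquad(1\le m\le4).
\end{equation}

\subsection{The product formula}

By \eqref{Q} and the definition of $\Phi_p$,
\begin{equation}\label{step}
\mu_p^N\big(Q_{p,n}(f)\big)=\frac{\eta_{p-1}^N\big(Q_{p-1,n}(f)\big)}{\eta_{p-1}^N(G_{p-1})}\qquad(1\le p\le n).
\end{equation}

\begin{prop}\label{product}
For all $n,N\ge1$,
\[
\overline\gamma_n^N(1)=\prod_{0\le p<n}(1+\Delta_p),\qquad\text{where}\quad
1+\Delta_p:=\frac{\eta_p^N(h_{p,n})}{\mu_p^N(h_{p,n})}.
\]
\end{prop}

\begin{proof}
Taking $f=1$ in \eqref{step} gives $\eta_p^N(G_p)=\eta_p^N(h_{p,n})/\mu_{p+1}^N(h_{p+1,n})$ for $0\le p<n$. Multiply these identities, and shift the index in the denominators using $\mu_n^N(h_{n,n})=1=\mu_0^N(h_{0,n})$.
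\end{proof}

\subsection{Moment bounds}

The next lemma is needed only to replace the conditional variance of $\Delta_p$ by a deterministic number.

\begin{lem}\label{uniform}
For all $n\ge0$, $N\ge1$ and $f\in\Osc(E)$, we have $\E\big|(\eta_n^N-\eta_n)(f)\big|\le c/\sqrt N$.
\end{lem}

\begin{proof}
We may assume that $\eta_n(f)=0$. Put $u_{-1}:=0$ and $u_p:=\eta_p^N(Q_{p,n}(f))/\eta_p^N(h_{p,n})$ for $0\le p\le n$, so that $u_n=\eta_n^N(f)$. By \eqref{step} for $p\ge1$, and by \eqref{norm} for $p=0$,
\[
u_{p-1}=\frac{\mu_p^N(Q_{p,n}(f))}{\mu_p^N(h_{p,n})},\qquad\text{and hence}\qquad
u_p-u_{p-1}=\frac{V_p^N(Q_{p,n}(f))-u_{p-1}V_p^N(h_{p,n})}{\sqrt N\,\eta_p^N(h_{p,n})}.
\]
Since $Q_{p,n}(f)=h_{p,n}P_{p,n}(f)$, Lemma \ref{semigroup} gives $|u_{p-1}|\le a\,e^{-\lambda(n-p)}$ and $\|Q_{p,n}(f)\|\le ab\,e^{-\lambda(n-p)}$. By \eqref{Vm}, $\E|u_p-u_{p-1}|\le6ab^2e^{-\lambda(n-p)}/\sqrt N$. Now sum over $0\le p\le n$.
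\end{proof}

From now on $n$ and $N$ are fixed. Put $s_p:=\Cov_{p,\eta_{p-1}}(h_{p,n},h_{p,n})\in[0,b^2]$, so that $v_n=\sum_{0\le p<n}s_p$.

\begin{lem}\label{factors}
For $0\le p<n$, we have $1+\Delta_p\ge b^{-2}$ and
\[
\E\big(\Delta_p\mid\F_{p-1}^N\big)=0,\qquad
\E\Big|\E\big(\Delta_p^2\mid\F_{p-1}^N\big)-\frac{s_p}N\Big|\le\frac c{N^{3/2}},\qquad
\E\big(|\Delta_p|^3\big)\le\frac c{N^{3/2}}.
\]
\end{lem}

\begin{proof}
Write $h:=h_{p,n}$ and $m:=\mu_p^N(h)$. By Lemma \ref{semigroup}, $m\in[1/b,b]$ and $1+\Delta_p\ge b^{-2}$. As $\Delta_p=V_p^N(h)/(m\sqrt N)$ and $m$ is $\F_{p-1}^N$-measurable, the claims on the first and third moments follow from \eqref{V12} and \eqref{Vm}.

By \eqref{V12}, $N\,\E(\Delta_p^2\mid\F_{p-1}^N)=S/m^2$ with $S:=\Cov_{p,\eta_{p-1}^N}(h,h)\in[0,b^2]$, and
\[
|S/m^2-s_p|\le|S-s_p|+c\,|m-1|.
\]
If $p=0$, the right side is zero. If $p\ge1$, apply Lemma \ref{cov} with $f=h/b$, $\nu=\eta_{p-1}$ and $\mu=\eta_{p-1}^N$. The functions $\phi_k$ are deterministic, so Lemma \ref{uniform} gives $\E|S-s_p|\le c/\sqrt N$. Finally, $m-1=(\eta_p^N-\eta_p)(h)-V_p^N(h)/\sqrt N$, so $\E|m-1|\le c/\sqrt N$ by Lemma \ref{uniform} and \eqref{Vm}.
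\end{proof}

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem \ref{bound}]
Put $z:=(t^2+it)/2$ and $\tau:=|t|+|t|^3$, and note that $|z|\le\tau$ and $|z|^{3/2}\le\tau$. On the half-line $1+x\ge b^{-2}$, the third derivative of $(1+x)^{it}=e^{it\log(1+x)}$ has modulus at most $b^6|t|(1+|t|)(2+|t|)\le c\,\tau$. On this half-line, Taylor's formula therefore gives
\[
\big|(1+x)^{it}-1-itx+zx^2\big|\le c\,\tau\,|x|^3 .
\]
Take $x=\Delta_p$ and condition on $\F_{p-1}^N$. By Lemma \ref{factors},
\[
\E\Big|\E\big((1+\Delta_p)^{it}\mid\F_{p-1}^N\big)-\Big(1-\frac{zs_p}N\Big)\Big|\le\frac{c\,\tau}{N^{3/2}}.
\]
If $\mathrm{Re}\,w\ge0$, then $|e^{-w}-1+w|\le\min(|w|^2/2,\,2|w|)\le|w|^{3/2}$. So we may replace $1-zs_p/N$ by $e^{-zs_p/N}$ in the last display, at the cost of increasing $c$.

Let $L_p:=\prod_{0\le q<p}(1+\Delta_q)^{it}$. It is $\F_{p-1}^N$-measurable and has modulus one, so
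\[
\Big|\E(L_{p+1})-e^{-zs_p/N}\,\E(L_p)\Big|
=\Big|\E\Big(L_p\Big[\E\big((1+\Delta_p)^{it}\mid\F_{p-1}^N\big)-e^{-zs_p/N}\Big]\Big)\Big|
\le\frac{c\,\tau}{N^{3/2}}.
\]
Since $L_0=1$ and $|e^{-zs_p/N}|\le1$, iterating this inequality $n$ times yields
\[
\big|\E(L_n)-e^{-zv_n/N}\big|\le c\,\tau\,n/N^{3/2}.
\]
By Proposition \ref{product}, $L_n=e^{it\log\overline\gamma_n^N(1)}$, and \eqref{cf} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $v_n/N\to\alpha\sigma^2$ and $n/N^{3/2}\to0$. By \eqref{cf}, the characteristic function of $\log\overline\gamma_n^N(1)$ converges pointwise to $\exp\big(-\frac12it\,\alpha\sigma^2-\frac12t^2\alpha\sigma^2\big)$, which is that of $\mathcal N\big(-\frac12\alpha\sigma^2,\alpha\sigma^2\big)$. L\'evy's continuity theorem completes the proof.
\end{proof}

\end{document}
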